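\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\title[Convex spectral theorem on arbitrary state spaces]{Spectral Theorem for Convex Monotone Homogeneous Maps on Arbitrary State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\new}[1]{{\em #1}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sep}{\operatorname{sep}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\begin{document}

\begin{abstract}
We study convex, monotone, additively homogeneous maps, and semigroups of such maps, on spaces of bounded functions. Given only that an eigenvector exists, we construct a critical set on which the eigenvectors and the almost periodic orbits are determined. On a quotient of this set, the dynamics is composition with a homeomorphism. On $\ell^\infty(S)$ for an arbitrary set $S$, and on $C(X)$ when the orbits are equicontinuous, the eigenspace is isomorphic to a convex inf-semilattice whose dimension equals the number of critical classes. This removes finiteness from the spectral theorem of Akian and Gaubert, and gives a representation formula for all solutions of degenerate ergodic control problems. We also prove, without any compactness assumption on the map, that its tangent map at a single eigenvector controls all its orbits. In particular, if the derivative there is quasi-compact, every orbit converges to a periodic orbit.
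\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations and Statement of the Main Results}
Let $X$ be a non-empty compact Hausdorff space, and let $C(X)$ be the space of real continuous functions on $X$, with the pointwise order and the sup-norm. A map $f:C(X)\to C(X)$ is \new{monotone} if it preserves the order, \new{homogeneous} if it commutes with the addition of constants, and \new{convex} if $x\mapsto f(x)(z)$ is convex for each $z\in X$. The first two properties give
\[
\max(f(x)-f(x'))\leq \max(x-x') ,
\]
so $f$ is nonexpansive. We do not assume that $X$ is metrizable. The setting therefore includes the space $\ell^\infty(S)=C(\beta S)$ of bounded functions on any set $S$, as well as spaces of bounded measurable or bounded continuous functions.

Let $T$ be $\Z$ or $\R$, and let $T_+$ be its nonnegative part. A \new{convex semigroup} is a family $f=(f^t)_{t\in T_+}$ of convex monotone homogeneous maps with $f^0=I$ and $f^{t+t'}=f^t\circ f^{t'}$. When $T=\Z$, it consists of the iterates of one map. An \new{eigenvector} is a function $v$ such that $f^t(v)=v+t\lambda$ for all $t$. The \new{eigenvalue} $\lambda\in\R$ is unique, and after subtracting $t\lambda$ from $f^t$ we may suppose that it is $0$.

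Convex semigroups are the evolution operators of stochastic control. Their eigenvectors solve the ergodic Bellman equation, and their orbits are the value functions of finite horizon problems. One wants to describe the set of eigenvectors and the long run behavior of the orbits. Akian and Gaubert~\cite{AG} did this for finite $X$. They showed that restriction to certain critical nodes identifies the eigenspace with a convex inf-subsemilattice. They also bounded its dimension, and the length of the periodic orbits, by means of a graph built from the final classes of the stochastic matrices in $\partial f(v)$.

When the state space is infinite, final classes give too few critical points and invariant measures give too many (Example~\ref{ex-coin}). Moreover, limiting orbits need not be periodic. We use instead a definition that involves only the order. With $\lambda=0$, put
\[
\sE^+=\set{s}{f^t(s)\leq s\ \ \forall t},\qquad
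\sE^-=\set{\ell}{f^t(\ell)\geq \ell\ \ \forall t},\qquad
\sE=\sE^+\cap\sE^- ,
\]
so that $\sE$ is the \new{eigenspace}. For $s,s'\in\sE^+$, write $s\approx s'$ if $s$ and $s'$ have the same minorants in $\sE^-$. The \new{critical set} of $f$ is the closed set
\begin{equation}\label{e-A}
A=A(f)=\set{z\in X}{s(z)=s'(z)\text{ whenever } s\approx s'} .
\end{equation}
Two points $z,z'\in A$ are in the same \new{critical class} if $s(z)-s(z')$ does not depend on $s\in\sE^+$.

We denote by $\sP$ the set of functions $u$ whose orbit $t\mapsto f^t(u)$ is the restriction of a Bohr almost periodic map $T\to C(X)$. It contains $\sE$. We call $f$ \new{regular} if at least one of the following holds:
\begin{itemize}
\item[(a)] $C(X)$ is order complete;
\item[(b)] every orbit of $f$ is relatively compact.
\end{itemize}
By (a), \emph{every} convex semigroup on $\ell^\infty(S)$ is regular. When $f$ has a fixed point, (b) says that each orbit is equicontinuous on $X$.

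\begin{theorem}[General Convex Spectral Theorem]\label{t-main}
Let $f$ be a convex semigroup on $C(X)$ with an eigenvector $v$ and eigenvalue $0$. Then $A$ is non-empty. There are a continuous map $q$ from $A$ onto a compact space $\Gamma$, and an equicontinuous group $(\theta^t)_{t\in T}$ of homeomorphisms of $\Gamma$, with the following properties.
\begin{enumerate}
\item For each $u\in\sP$ there is $\hat u\in C(\Gamma)$ such that $u-v=\hat u\circ q$ on $A$, and
\[
\max_X(u-u')=\max_\Gamma(\hat u-\hat u')\qquad\text{for all }u,u'\in\sP .
\]
Thus $u\mapsto\hat u$ is an isometric order isomorphism onto its image $K$.
\item $\widehat{f^t(u)}=\hat u\circ\theta^t$ for all $u\in\sP$. The critical classes are the preimages under $q$ of the orbit closures of $\theta$.
\item If the orbit of $x$ is continuous in $t$ and relatively compact, then $\|f^t(x)-f^t(u)\|\to0$ for a unique $u\in\sP$.
\end{enumerate}
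If $f$ is regular, then moreover:
\begin{enumerate}\setcounter{enumi}{3}
\item $K$ is a closed convex inf-subsemilattice of $C(\Gamma)$ with dense linear span.
\item Restriction to $A$ is an isometric order isomorphism from $\sE$ onto a closed convex inf-subsemilattice of $C(A)$, whose dimension (in $\N\cup\{\infty\}$) equals the number of critical classes.
\end{enumerate}
\end{theorem}

The limiting dynamics is therefore linear, deterministic and invertible, and it takes place on a quotient of a subset of the state space. Conversely, every triple $(\Gamma,\theta,K)$ of this kind with $K$ equicontinuous does occur (Proposition~\ref{p-converse}).

We obtain along the way a formula for all the eigenvectors (Theorem~\ref{t-rep}), and necessary and sufficient conditions for the convergence of orbits (Theorem~\ref{t-conv}). In continuous time, for instance, a failure of convergence forces the existence of a non-constant periodic orbit. We also bound the number of independent frequencies of an orbit by the dimension of the state space times the dimension of the eigenspace, when the orbit is uniformly Lipschitz (Theorem~\ref{t-rank}).

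In finite dimension, the asymptotic behavior can be read from the tangent map at an eigenvector, and orbits are compact for free. Our second result shows that the tangent map still decides in infinite dimension, and that it can supply the missing compactness.

\begin{theorem}[Global Linearization Theorem]\label{t-lin}
Let $f:C(X)\to C(X)$ be convex, monotone and homogeneous. Assume that $f$ is Fr\'echet differentiable at one eigenvector, with derivative $P$ and eigenvalue $\lambda$.
\begin{enumerate}
\item If all spectral values of $P$ of modulus one are $c$-th roots of unity, then $f^{k+c}(x)-f^k(x)\to c\lambda$ in norm, uniformly for $x$ in bounded sets.
\item If $P$ is quasi-compact, then such a $c$ exists, and $f^{kc}(x)-kc\lambda$ converges in norm for every $x\in C(X)$. Moreover, $f-\lambda$ is regular and has at most $\dim\ker(I-P)$ critical classes.
\end{enumerate}
\end{theorem}

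This follows from a scaling inequality that needs no differentiability (Theorem~\ref{t-scale}). Theorem~\ref{t-lin} is false without convexity, already in $\R^4$ (Example~\ref{ex-nonconvex}).

In Section~\ref{s-class} we show that $\approx$ is compatible with convex combinations, and deduce a maximum principle on $A$. Section~\ref{s-eigen} describes the eigenspace. In Section~\ref{s-lift} we show that the critical set does not change when time is added to the state. This leads in Section~\ref{s-cyc} to the proof of Theorem~\ref{t-main}. Theorem~\ref{t-lin} is proved in Section~\ref{s-lin}, and Section~\ref{s-control} applies the results to control problems.

\subsection{Related Results in Optimal Control and Potential Theory}
The finite state theory goes back to Lanery, Romanovsky, and Schweitzer and Federgruen~\cite{SF77,SF78}; see~\cite{AG} for its history. We explain in \S\ref{ss-finite} how the bounds of~\cite{AG} follow from Theorem~\ref{t-main}. The closest infinite dimensional statement is due to Akian, David and Gaubert~\cite{ADG}. They consider a degenerate ergodic equation on the torus with finitely many distinguished rest points, and under a stabilizability assumption they identify its solutions with a finite dimensional convex set.

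Two special cases are classical. For a regular \emph{linear} semigroup, $K=C(\Gamma)$. One then recovers the description of bounded harmonic functions by a Poisson boundary, and the structure theory of equicontinuous Markov operators~\cite{Ros,JS}. For \emph{deterministic} control on a compact space, the critical set and classes correspond to the Aubry set and static classes of weak KAM theory, and Theorem~\ref{t-rep} corresponds to the representation formula of~\cite{Con,FS}. Convergence of orbits is known under strict convexity of the Hamiltonian~\cite{Fa,BS,DS}, also with a degenerate diffusion~\cite{CGMT}. It can fail without strict convexity~\cite{BS}.

Between these two cases, Mitake and Tran~\cite{MT} showed that Mather measures determine the solutions of degenerate viscous ergodic equations. Bowles and Ghoussoub~\cite{BG,Gh} developed an Aubry--Mather theory for convex monotone homogeneous maps on compact metric spaces, which they call Kantorovich operators. They construct Mather measures, weak KAM solutions, and barriers between probability measures. To our knowledge, the convex structure of the eigenspace and the linear form of the limiting dynamics were not known in this generality.

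Akian, Gaubert and Nussbaum~\cite{AGN}, extending work of Nussbaum, deduce uniqueness of the eigenvector and convergence to it from a condition on the tangent map. They do not need convexity. Theorem~\ref{t-lin} concerns the situation, outside their results, in which there are several classes, non-trivial periods, or no spectral gap.

Several ideas below are borrowed. The projection from $\sE^+$ to $\sE$ is used as in~\cite[\S3]{AG}. Definition~\eqref{e-A} is modeled on the harmonic boundary of linear potential theory, where all potentials vanish~\cite{CC}, and on the description of the Aubry set by strict subsolutions~\cite{FS}. Perturbing a maximum by a small convex combination is a standard device for viscosity solutions, and Lemma~\ref{l-window} is in the spirit of the asymptotic monotonicity estimates of~\cite{BS}. Assertion~3 of Theorem~\ref{t-main} is a known property of nonexpansive semigroups~\cite{DaS}.

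\subsection{Scope of the Results}
The eigenvector $v$ may be unbounded, since the results can be applied to $x\mapsto f(v+x)-v$ on bounded functions. They then describe the solutions and orbits at bounded distance from $v$. We do not compare solutions whose difference is unbounded, which is the purpose of Martin boundary theory (see~\cite{AGW} for the deterministic case). Example~\ref{ex-coin} shows that regularity cannot be dropped from assertions~4 and~5.

\section{Class Structure of Convex Semigroups}\label{s-class}
In Sections~\ref{s-class}--\ref{s-lin}, $f$ has an eigenvector $v$, and we replace $f^t$ by $x\mapsto f^t(v+x)-v-t\lambda$. Thus \emph{$v=0$ and all constants are fixed points}. This changes neither $A$ nor the classes. Measures are Radon measures, and $p(x)$ denotes $\int x\,dp$.

\subsection{Maximum Principle on the Critical Set}
The sets $\sE^\pm$ are closed, and they are stable under each $f^t$ and under the addition of constants. The set $\sE^+$ is also convex and stable under the pointwise minimum $\wedge$. Note that $s\approx s'$ if, and only if,
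\begin{equation}\label{e-samemax}
\max(\ell-s)=\max(\ell-s')\qquad\text{for all }\ell\in\sE^- .
\end{equation}

\begin{lemma}\label{l-cong}
The equivalence relation $\approx$ is closed. We have $f^t(s)\approx s$ for all $s\in\sE^+$. If $s\approx s'$ and $w\approx w'$, then $s\wedge s'\approx s$, and
\[
\alpha s+(1-\alpha)w\approx\alpha s'+(1-\alpha)w'\qquad(0\leq\alpha\leq1).
\]
\end{lemma}
\begin{proof}
Closedness follows from~\eqref{e-samemax}. If $\ell\in\sE^-$ and $\ell\leq s$, then $\ell\leq f^t(\ell)\leq f^t(s)\leq s$, whence $f^t(s)\approx s$. The assertion about $s\wedge s'$ is immediate.

For the last assertion, we may change one term at a time, so let $w=w'$ and $\alpha>0$. Take $\ell\in\sE^-$ with $\ell\leq\alpha s+(1-\alpha)w$, and define $\ell'$ by $\ell=\alpha\ell'+(1-\alpha)w$. By convexity,
\[
\alpha\ell'+(1-\alpha)w\leq f^t(\ell)\leq\alpha f^t(\ell')+(1-\alpha)w .
\]
So $\ell'\in\sE^-$. Since $\ell'\leq s$, we get $\ell'\leq s'$, that is, $\ell\leq\alpha s'+(1-\alpha)w$. We conclude by symmetry.
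\end{proof}

\begin{prop}[Maximum Principle]\label{p-max}
If $\ell\in\sE^-$ and $s\in\sE^+$, then $\ell-s$ attains its maximum at a point of $A$. In particular, $A\neq\varnothing$.
\end{prop}
\begin{proof}
If $s_1\approx s_2$, both are equivalent to $s_1\wedge s_2$. Hence $A$ is the intersection of the compact sets $\{a=b\}$ over the pairs such that $a\approx b$ and $a\geq b$. Averaging two pairs shows that this family of sets is stable under finite intersections. It therefore suffices to show that $\ell-s$ attains its maximum on each of them.

Let $0<\varepsilon<1$. By Lemma~\ref{l-cong} and~\eqref{e-samemax}, the functions
\[
\ell-(1-\varepsilon)s-\varepsilon a\qquad\text{and}\qquad \ell-(1-\varepsilon)s-\varepsilon b
\]
have the same maximum. The second exceeds the first by $\varepsilon(a-b)\geq0$. So $a(z)=b(z)$ at any maximum point $z$ of the first. At such a point, $(\ell-s)(z)\geq\max(\ell-s)-2\varepsilon\|a-s\|$. Now let $\varepsilon\to0$.
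\end{proof}

\subsection{Critical Transitions}
A \new{critical transition} of duration $t$ at $z\in A$ is a probability measure $p$ on $X$ such that
\begin{equation}\label{e-trans}
f^t(x)(z)\geq p(x)\quad\forall x\in C(X),\qquad p(s)=s(z)\quad\forall s\in\sE^+ .
\end{equation}

\begin{lemma}\label{l-trans}
Critical transitions exist for every $z\in A$ and $t\in T_+$, and they are supported by $A$.
\end{lemma}
\begin{proof}
The function $\psi=f^t(\cdot)(z)$ is convex and continuous, so its subdifferentials $\partial\psi(x)$ are non-empty and weak* compact. They consist of probability measures, because $\psi$ is monotone and homogeneous. Since $f^t(s)\approx s$, we have $\psi(s)=s(z)$ on $\sE^+$.

Let $\bar s$ be the average of $s_1,\ldots,s_n\in\sE^+$, and let $p\in\partial\psi(\bar s)$. The inequalities $\psi(s_i)\geq\psi(\bar s)+p(s_i-\bar s)$ sum to an equality. So each is an equality, and $p\in\partial\psi(s_i)$ for all $i$. By compactness, some $p$ belongs to $\partial\psi(s)$ for every $s\in\sE^+$. Since $0\in\sE^+$, this gives~\eqref{e-trans}.

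Finally, if $p$ satisfies~\eqref{e-trans}, $a\approx b$ and $a\geq b$, then $p(a-b)=(a-b)(z)=0$. Thus $a=b$ on the support of $p$.
\end{proof}

\section{Structure of Eigenspaces}\label{s-eigen}
\begin{lemma}[Spectral Projector]\label{l-proj}
If $f$ is regular, every $s\in\sE^+$ is equivalent to a unique eigenvector $\pi(s)$.
\end{lemma}
\begin{proof}
Two equivalent eigenvectors are minorants of each other, which gives uniqueness.

In case (a), let $w$ be the supremum in $C(X)$ of the minorants $\ell\in\sE^-$ of $s$. For each of them, $f^t(w)\geq f^t(\ell)\geq\ell$. So $f^t(w)\geq w$, that is, $w\in\sE^-$. Then $f^t(w)\in\sE^-$ and $f^t(w)\leq s$, so $f^t(w)\leq w$. Hence $w\in\sE$, and $w\approx s$ by construction. Only the existence of this one supremum has been used.

In case (b), the orbit of $s$ is nonincreasing and relatively compact, so it converges in norm. Its limit is a fixed point, and is equivalent to $s$ by Lemma~\ref{l-cong}.
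\end{proof}

\begin{lemma}\label{l-span}
Let $Y$ be compact. A convex inf-subsemilattice $D$ of $C(Y)$ that contains the constants and separates points has dense linear span.
\end{lemma}
\begin{proof}
The span of $D$ is $\R_+(D-D)$. It is a sublattice, since $(a-b)\wedge0=a\wedge b-b$. The lattice form of the Stone--Weierstrass theorem applies.
\end{proof}

\begin{proof}[Proof of assertion~5 of Theorem~\ref{t-main}]
Proposition~\ref{p-max} gives $\max_X(u-u')=\max_A(u-u')$ for $u,u'\in\sE$. So restriction is an isometric order isomorphism from $\sE$ onto $\sE|_A$, and this set is closed. By Lemma~\ref{l-proj} and~\eqref{e-A}, $\sE|_A=\sE^+|_A$, which is convex and stable under $\wedge$.

The critical classes are the fibers of the map $z\mapsto(s(z))_{s\in\sE^+}$ on $A$. Let $Y$ be its image, which is compact. By Lemma~\ref{l-span}, $\sE|_A$ spans a dense subspace of $C(Y)$. As $\sE|_A$ contains $0$, its dimension is the number of points of $Y$.
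\end{proof}

We write $\dim\sE$ for this dimension. To describe $\sE|_A$ and the inverse of the restriction, we define, for $y\in X$ and a probability measure $\mu$ on $A$,
\[
H(y,\mu)=\inf_{s\in\sE^+}\big(s(y)-\mu(s)\big)\in\R\cup\{-\infty\} .
\]
This plays the role of the Ma\~n\'e potential. Two points $z,z'\in A$ are in the same class exactly when $H(z,\delta_{z'})+H(z',\delta_z)=0$.

\begin{theorem}\label{t-rep}
Let $f$ be regular. A function $\phi\in C(A)$ is the restriction of an eigenvector if, and only if,
\begin{equation}\label{e-compat}
\phi(z)\geq H(z,\mu)+\mu(\phi)
\end{equation}
for all $z\in A$ and all probability measures $\mu$ on $A$. This eigenvector is then
\begin{equation}\label{e-rep}
u(y)=\max_\mu\big(H(y,\mu)+\mu(\phi)\big),\qquad y\in X .
\end{equation}
\end{theorem}
\begin{proof}
The expression $s(y)+\mu(\phi-s)$ is affine and continuous in each of $s$ and $\mu$, and $\mu$ ranges over a weak* compact convex set. By the minimax theorem, the right hand side of~\eqref{e-rep} equals
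\[
\inf_{s\in\sE^+}\big(s(y)+\max_A(\phi-s)\big)=\inf_{s\in D}s(y),\qquad
D=\set{s\in\sE^+}{s\geq\phi\text{ on }A}.
\]
If $\phi=u|_A$ with $u\in\sE$, then $u$ is the least element of $D$ by Proposition~\ref{p-max}. This proves~\eqref{e-rep}, and hence~\eqref{e-compat}.

Conversely, \eqref{e-compat} says that the pointwise infimum of $D$ on $A$ is $\phi$. As $D$ is directed downwards, Dini's theorem puts $\phi$ in the closure of $\sE^+|_A=\sE|_A$, which is closed.
\end{proof}

Since no assumption is needed on $\ell^\infty(S)$, time can be treated as part of the state. This gives a nonlinear form of Blackwell's theorem on non-homogeneous Markov chains~\cite{Bl}.

\begin{cor}
Let $(f_k)_{k\in\Z}$ be arbitrary convex monotone homogeneous maps of $\R^n$, and let $v_k=f_k(v_{k-1})$ for all $k\in\Z$. The solutions of this recursion that stay at bounded distance from $(v_k)$ form a set isomorphic to a closed convex inf-subsemilattice of $\R^m$ with non-empty interior, for some $m\leq n$.
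\end{cor}
\begin{proof}
Apply assertion~5 to $f(x)_k=f_k(v_{k-1}+x_{k-1})-v_k$ on $\ell^\infty(\Z\times\{1,\ldots,n\})$. For two fixed points, $\|x_k-x'_k\|$ is nonincreasing in $k$. So the limit along an ultrafilter tending to $-\infty$ embeds $\sE$ isometrically in $\R^n$. The convex set $\sE|_A$ therefore has dimension at most $n$.
\end{proof}

\begin{example}\label{ex-coin}
The simple random walk on a $3$-regular tree has no final class of vertices, although its bounded harmonic functions form an infinite dimensional space.

Now let $S=\N\cup\{a,b\}$. Consider the Markov chain that moves from $n\geq1$ to $n-1$, moves from $0$ to $a$ or $b$ with equal probabilities, and is absorbed at $a$ and $b$. On $\ell^\infty(S)$ we have $1_{\N}\approx0$, and $A=\{a,b\}$. However, Banach limits on $\N$ are invariant measures on $\beta S$. If their supports were declared critical, the restricted eigenspace would consist of the triples $(\alpha,\beta,(\alpha+\beta)/2)$, and would not be stable under $\wedge$.

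Finally, let $X$ be the one point compactification of two copies of $S$, the point at infinity being absorbing. The continuous eigenvectors correspond to the $(\alpha,\beta,\alpha',\beta')$ with $\alpha+\beta=\alpha'+\beta'$. This three dimensional space has a positive cone with four extreme rays, so it is not a lattice. Here $\sP=\sE$, and assertions~4 and~5 both fail.
\end{example}

\section{Critical Set of the Space-Time Semigroup}\label{s-lift}
A central step of~\cite{AG} is that $f$ and $f^k$ have the same critical nodes. We prove a version for all periods and almost periods at once.

Let $G$ be the Bohr compactification of $T$, with Haar probability $dg$. A closed subsemigroup of a compact group is a subgroup, so the positive elements of $T$ are dense in $G$. We identify $C(G\times X)$ with the space of continuous maps $U:G\to C(X)$, and define a convex semigroup on it by
\[
F^t(U)(g)=f^t(U(g-t)) .
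\]
By density, $U\mapsto U(0)$ is a bijection from $\sE(F)$ to $\sP$. We put
\[
\sW=\sE^+(F)=\set{U}{f^t(U(g))\leq U(g+t)\ \ \forall g,t} .
\]
We regard $C(X)$ as the set of $U$ that do not depend on $g$. Then $\sE^\pm(f)=\sE^\pm(F)\cap C(X)$.

The translations $\tau_hU=U(\cdot+h)$ commute with $F$, so they preserve $\sW$ and the relation $\approx$ of $F$. The mean $\bar U=\int\tau_hU\,dh$ is a uniform limit of convex combinations of translates. Hence $\bar U\in\sE^+(f)$ for $U\in\sW$.

\begin{theorem}\label{t-lift}
$A(F)=G\times A(f)$.
\end{theorem}
\begin{proof}
We first check that the relations $\approx$ of $f$ and $F$ agree on $\sE^+(f)$. If $L\in\sE^-(F)$, the function $\ell=\max_gL(g)$ is continuous, and $f^t(\ell)\geq f^t(L(g-t))\geq L(g)$ for all $g$. So $\ell\in\sE^-(f)$. For $s\in C(X)$, we have $L\leq s$ exactly when $\ell\leq s$. This proves the claim, and hence $A(F)\subset G\times A(f)$.

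Conversely, let $U\approx U'$ in $\sW$, with $U\geq U'$. Then $\tau_hU\approx\tau_hU'$ for all $h$. Approximating both means by the same convex combinations, we get $\bar U\approx\bar U'$ from Lemma~\ref{l-cong}. Thus, for $z\in A(f)$, the nonnegative continuous function $g\mapsto(U-U')(g)(z)$ has mean zero. It vanishes identically, so $G\times\{z\}\subset A(F)$.
\end{proof}

\begin{lemma}\label{l-projF}
If $f$ is regular, every $U\in\sW$ is equivalent to some $\pi(U)\in\sE(F)$.
\end{lemma}
\begin{proof}
In case (a), let $W(g)$ be the supremum in $C(X)$ of the $L(g)$, over all $L\in\sE^-(F)$ with $L\leq U$. If $L$ is such a minorant and $\varepsilon=\|\tau_hU-U\|$, then so are $\tau_{h}L-\varepsilon$ and $\tau_{-h}L-\varepsilon$. Hence $\|W(g+h)-W(g)\|\leq\varepsilon$, and $W$ is continuous. It is thus the supremum of these minorants in $C(G\times X)$, and the proof of Lemma~\ref{l-proj} applies.

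In case (b), the maps $F^t(U)$ are equicontinuous on $G$. They take their values in $\bigcup_tf^t(U(G))$, which is totally bounded because $U(G)$ is compact and the $f^t$ are nonexpansive. By Ascoli's theorem, $F$ satisfies (b).
\end{proof}

The next lemma shows that a critical transition, although random, looks deterministic to every element of $\sW$.

\begin{lemma}\label{l-det}
Let $p$ be a critical transition of duration $t$ at $z\in A$. For every $z'$ in the support of $p$,
\[
U(g)(z')=U(g+t)(z)\qquad\text{for all }U\in\sW,\ g\in G .
\]
In particular, $z'$ is in the class of $z$.
\end{lemma}
\begin{proof}
We have $U(g+t)(z)\geq f^t(U(g))(z)\geq p(U(g))$. The outer terms are continuous in $g$, and their means are $\bar U(z)$ and $p(\bar U)$, which are equal. So $U(g+t)(z)=p(U(g))$ for all $g$ and all $U\in\sW$.

Fix $U$ and $g$, and put $\kappa=U(g+t)(z)$. Applying this identity to $U$ and to $U\wedge\kappa$, we obtain $p(U(g))=\kappa=p(U(g)\wedge\kappa)$. Hence $U(g)=\kappa$ on the support of $p$.
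\end{proof}

\section{Cyclicity Theorem for Convex Semigroups}\label{s-cyc}
\subsection{Proof of the Spectral Theorem}
Define
\[
Q:G\times A\to\R^{\sW},\qquad Q(g,z)=(U(g)(z))_{U\in\sW},
\]
and put $q=Q(0,\cdot)$ and $\Gamma=q(A)$. The group $G$ acts on $\R^{\sW}$ by $(\theta^g\gamma)_U=\gamma_{\tau_gU}$, and $\theta^gq(z)=Q(g,z)$.

By Lemmas~\ref{l-trans} and~\ref{l-det}, $Q(t,z)\in\Gamma$ for $t\in T_+$. Since $Q$ is continuous and $\Gamma$ is closed, $\Gamma$ is invariant under all of $G$. The action on $\Gamma$ is jointly continuous, because $G\times A\to G\times\Gamma$ is a quotient map. So $(\theta^t)_{t\in T}$ is equicontinuous, and its orbit closures are the orbits of $G$.

For $U\in\sW$, let $\hat U(\gamma)=\gamma_U$. Then
\begin{equation}\label{e-hat}
U(g)(z)=\hat U(\theta^gq(z))\qquad(g\in G,\ z\in A).
\end{equation}
The set $K^+=\set{\hat U}{U\in\sW}$ is convex and stable under $\wedge$. It contains the constants and separates points. By Lemma~\ref{l-span}, it has dense span in $C(\Gamma)$. If $u=U(0)$ with $U\in\sE(F)$, we put $\hat u=\hat U$.

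\emph{Assertion 1.} Proposition~\ref{p-max} for $F$, Theorem~\ref{t-lift} and~\eqref{e-hat} give
\[
\max_X(u-u')\leq\max_{G\times X}(U-U')=\max_{G\times A}(U-U')=\max_\Gamma(\hat u-\hat u')=\max_A(u-u') .
\]
So all these numbers are equal.

\emph{Assertion 2.} The formula for $\widehat{f^t(u)}$ follows from~\eqref{e-hat}. If $q(z)$ and $q(z')$ are on the same orbit of $G$, then~\eqref{e-hat} for $U\in\sE^+(f)$ shows that $z$ and $z'$ are in the same class. Conversely, the Haar average of $\hat U$ over the orbit of $q(z)$ is $\bar U(z)$. If $z$ and $z'$ are in the same class, the two orbit averages agree on $K^+$, hence on $C(\Gamma)$, and the orbits coincide.

\emph{Assertion 3.} The limit set $\Omega$ of the orbit of $x$ is compact, and $f^t(\Omega)=\Omega$. A nonexpansive map of a compact metric space onto itself is an isometry. Moreover, $\|f^t(w)-w\|\leq\|f^t(x)-x\|$ for $w\in\Omega$. We thus get a continuous homomorphism from $T$ to the compact isometry group of $\Omega$. It extends to $G$, so $\Omega\subset\sP$.

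Choose $t_n\to\infty$ with $f^{t_n}(x)\to w$, and write $w=f^{t_n}(u_n)$ with $u_n\in\Omega$. If $u$ is a limit point of $(u_n)$, the nonincreasing function $\|f^t(x)-f^t(u)\|$ tends to $0$. Uniqueness holds because $f^t$ is an isometry on $\sP$.

\emph{Assertion 4.} By Lemma~\ref{l-projF} and Theorem~\ref{t-lift}, each $U\in\sW$ agrees on $G\times A$ with an element of $\sE(F)$. So $K=K^+$. This set is closed, being isometric to $\sE(F)$.

Assertion~5 was proved in Section~\ref{s-eigen}.\qed

\subsection{Frequencies and Convergence}
The characters of $G$ are the extensions of the maps $t\mapsto e^{i\omega t}$. We call a character $\chi\neq1$ \new{critical} if there are $s\in C(X)$ and a continuous $\phi:X\to\C$, not identically zero on $A$, such that
\begin{equation}\label{e-freq}
f^t\big(s+\re(\zeta\phi)\big)\leq s+\re\big(\zeta\chi(t)\phi\big)\qquad\text{for all }t\in T_+,\ |\zeta|=1 .
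\end{equation}
Inequality~\eqref{e-freq} says that each map $W_\zeta(g)=s+\re(\zeta\chi(g)\phi)$ belongs to $\sW$. Applying~\eqref{e-hat} to $W_\zeta$ and $W_{-\zeta}$, we then get
\begin{equation}\label{e-eigf}
\phi|_A=\hat\phi\circ q,\qquad\text{with }\hat\phi\circ\theta^g=\chi(g)\hat\phi .
\end{equation}
In particular, $|\phi|$ is constant on each class.

For $U\in\sW$ and $\chi\neq1$, let $U_\chi=\int\overline{\chi(g)}U(g)\,dg$. The pair $(s,\phi)=(\bar U,U_\chi)$ always satisfies~\eqref{e-freq}. Indeed, $W_\zeta$ is then the average of the translates $\tau_hU$ with respect to the probability density $1+\re(\zeta\overline{\chi(h)})$.

\begin{theorem}\label{t-conv}
If $f$ is regular, the following are equivalent:
\begin{enumerate}
\item every continuous relatively compact orbit converges;
\item this holds for all such orbits starting in some neighborhood of some eigenvector;
\item $\theta^t$ is the identity for all $t$;
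\item there is no critical character.
\end{enumerate}
When $T=\R$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item every continuous periodic orbit is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{t-main} gives $3\Rightarrow1$, and 1 clearly implies 2 and 5.

Suppose that $\theta$ is not trivial. Since $K$ separates points, some $\hat u\in K$ is not invariant. For any eigenvector $w$ and $0<\varepsilon<1$, the function $(1-\varepsilon)\hat w+\varepsilon\hat u$ is a non-invariant element of $K$. It corresponds to a non-constant almost periodic orbit at distance $\varepsilon\|u-w\|$ from $w$. This proves $2\Rightarrow3$.

The implication $3\Rightarrow4$ follows from~\eqref{e-eigf}. If 4 holds, then $U_\chi=0$ on $A$ for all $U\in\sW$ and $\chi\neq1$. So $U(g)|_A$ does not depend on $g$, which is 3.

Finally, let $T=\R$ and let $\chi(t)=e^{i\omega t}$ be critical. The fixed point $U=\pi(W_1)$ of $F$ agrees with $W_1$ on $G\times A$, so it is not constant in $g$. It agrees there with $\tau_{2\pi/\omega}U$, hence everywhere by the maximum principle. This proves $5\Rightarrow4$.
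\end{proof}

The \new{frequencies} of $u=U(0)\in\sP$ are the characters $\chi\neq1$ with $U_\chi\neq0$. The following is a continuous analogue of the fact that a permutation of $n$ letters has cycles of length at most $n$.

\begin{theorem}\label{t-rank}
Let $f$ be regular, with $\dim\sE=m<\infty$, and let $X$ be a metric space of Hausdorff dimension $d<\infty$. If the orbit of $u\in\sP$ is uniformly $\alpha$-H\"older on $X$, its frequencies generate a group of rank at most $m\lfloor d/\alpha\rfloor$.
\end{theorem}
\begin{proof}
The $U_\chi$ with $\chi\neq1$ are $\alpha$-H\"older. They are not affected by the subtraction of $v$, so no regularity of $v$ is needed. For a class $C$, let $\Lambda_C$ be the set of $\chi\neq1$ such that the constant value of $|U_\chi|$ on $C$ is not zero.

If $\chi_1,\ldots,\chi_r\in\Lambda_C$ are independent, then $(\chi_1,\ldots,\chi_r)$ maps $G$ onto the $r$-torus. By~\eqref{e-eigf}, the $\alpha$-H\"older map $(U_{\chi_1},\ldots,U_{\chi_r})$ sends $C$ onto a product of $r$ circles. Hence $r\leq d/\alpha$.

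The group $\Lambda$ generated by the $m$ sets $\Lambda_C$ thus has rank at most $m\lfloor d/\alpha\rfloor$. If $h\in G$ annihilates $\Lambda$, then $\tau_hU=U$ on $G\times A$, hence everywhere. So every frequency of $u$ is trivial on the annihilator of $\Lambda$, and belongs to $\Lambda$ by Pontryagin duality.
\end{proof}

Linear flows with jointly independent velocities on $m$ disjoint $d$-tori show that the bound is attained for $\alpha=1$.

\subsection{Converse, and the Finite Case}\label{ss-finite}
\begin{prop}\label{p-converse}
Let $\theta$ be a continuous action of $G$ on a compact space $\Gamma$. Let $K\subset C(\Gamma)$ be a closed, convex, equicontinuous, $\theta$-invariant inf-subsemilattice. Assume that $K$ contains $0$, is stable under the addition of constants, and separates points. Then $(\Gamma,\theta,K)$ is the triple associated with a regular convex semigroup on $C(\Gamma)$.
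\end{prop}
\begin{proof}
Let $M(x)$ be the pointwise infimum of the majorants of $x$ in $K$. It is continuous by equicontinuity, and lies in $K$ by Dini's theorem. The map $M$ is a convex monotone homogeneous retraction onto $K$ that commutes with $\theta$. So $f^t(x)=M(x)\circ\theta^t$, for $t>0$, defines a convex semigroup satisfying (b), with $\sP=K$.

If $s\in\sE^+$, then $s\circ\theta^t\leq f^t(s)\leq s$ for $t>0$. By density, $s\circ\theta^g\leq s$ for all $g\in G$, so equality holds and $s\in\sE$. Hence $\approx$ is equality, and $A=\Gamma$. The map $q$ is injective because $K$ separates points.
\end{proof}

Now let $X$ be finite and $T=\Z$. Let $C$ be a final class of a matrix $P\in\partial f(0)$. For $s\in\sE^+$, integrating $s\geq f(s)\geq Ps$ against the invariant measure of $C$ gives equality on $C$. Applying this to each $f^k(s)$, we get $s=\pi(s)$ on $C$. So $C\subset A$, and the rows of $P$ indexed by $C$ are critical transitions. By Lemma~\ref{l-det}, $q(j)=\theta^1 q(i)$ for each arc $i\to j$ of the critical graph of~\cite{AG}.

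Each strongly connected component of that graph is therefore mapped onto a cycle of $\theta$, whose length divides the cyclicity of the component. Every cycle is obtained. Indeed, a matrix in $\partial f(0)$ whose rows on $A$ are critical transitions leaves each of our classes invariant, and so has a final class inside it.

Theorem~\ref{t-main} thus yields the isomorphism, the dimension bound and the period bound of~\cite[Theorem~1.1]{AG}. It also gives the exact dimension and period, which are the number of cycles and the order of $\theta^1$. This includes singular cases such as~\cite[Example~3.9]{AG}, where the graph overestimates the dimension.

\section{From the Tangent Map to Global Asymptotics}\label{s-lin}
In this section $T=\Z$, and $f$ is not assumed to be regular. Let $B_R$ be the closed ball of radius $R$ around the fixed point $0$. It is invariant under $f$. By convexity,
\begin{equation}\label{e-star}
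f^k(\alpha x)\leq\alpha f^k(x)\qquad(0\leq\alpha\leq1).
\end{equation}

For a bounded set $B$, let $\sep(B)$ be the infimum of the $r>0$ with the following property: for some $n$, among any $n$ points of $B$ there are two at distance at most $r$. Then $B$ is covered by finitely many balls of any radius larger than $\sep(B)$. Fix $c\geq1$, and define
\[
\beta_f(R)=\inf_k\sep(f^k(B_R)),\qquad
\rho_f(R)=\inf_k\sup_{x\in B_R}\|f^{k+c}(x)-f^k(x)\| .
\]
Both infima are nonincreasing limits. If $\beta_f(R)=0$, all orbits starting in $B_R$ are relatively compact.

\begin{theorem}\label{t-scale}
The ratios $\beta_f(R)/R$ and $\rho_f(R)/R$ are nonincreasing in $R>0$.
\end{theorem}

Any lack of compactness or of periodicity is thus already visible in every neighborhood of an eigenvector. The proof uses a finite horizon form of the maximum principle.

\begin{lemma}\label{l-window}
Let $(x_k)$ and $(x'_k)$ be orbits in $B_R$, let $0<\alpha,\varepsilon\leq1$, and put
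\[
m_k=\max\big((1-\varepsilon\alpha)x_k-(1-\varepsilon)x'_k\big).
\]
Then $(m_k)$ is nonincreasing, $|m_k|\leq2R$, and for all $k\geq0$ and $L\geq1$,
\[
\max(x_{k+L}-x'_{k+L})\leq\frac{\max\big(f^L(\alpha x_k)-\alpha x'_{k+L}\big)}{\alpha}+4\varepsilon R+\frac{m_k-m_{k+L}}{\varepsilon\alpha}.
\]
\end{lemma}
\begin{proof}
The bound on $m_k$ is clear. Applying $f^L$ to $x_k\leq m_k+(1-\varepsilon)x'_k+\varepsilon\alpha x_k$ gives
\begin{equation}\label{e-step}
x_{k+L}\leq m_k+(1-\varepsilon)x'_{k+L}+\varepsilon f^L(\alpha x_k).
\end{equation}
With~\eqref{e-star}, this shows that $m_{k+L}\leq m_k$. Put
\[
\eta=\max\big(f^L(\alpha x_k)-\alpha x'_{k+L}\big),\qquad w=x_{k+L}-x'_{k+L},
\]
and $\tilde w=(1-\varepsilon\alpha)x_{k+L}-(1-\varepsilon)x'_{k+L}$. By~\eqref{e-step},
\[
\tilde w+\varepsilon\alpha w\leq m_k+\varepsilon\eta .
\]
We evaluate this at a point $z$ where $\tilde w(z)=m_{k+L}$. Since $\|w-\tilde w\|\leq2\varepsilon R$, we have $w(z)\geq\max w-4\varepsilon R$, and the result follows.
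\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-scale}]
Fix $0<\alpha,\varepsilon\leq1$ and integers $L,N\geq1$.

Let $r>\sep(f^L(B_{\alpha R}))$, and let $n$ be as in the definition of $\sep$. Consider $n$ orbits $(x^i_k)$ in $B_R$. Let $m^{ij}_k$ be the sequence of Lemma~\ref{l-window} for the ordered pair $(i,j)$. The sum of these sequences decreases by at most $4Rn^2$ in total. So there is $k\in\{0,L,\ldots,(N-1)L\}$ such that
\[
m^{ij}_k-m^{ij}_{k+L}\leq4Rn^2/N\qquad\text{for all }i,j .
\]
For this $k$, choose $i\neq j$ with $\|f^L(\alpha x^i_k)-f^L(\alpha x^j_k)\|\leq r$. By~\eqref{e-star}, $f^L(\alpha x^i_k)-\alpha x^j_{k+L}\leq r$, and likewise with $i$ and $j$ exchanged. The lemma and nonexpansiveness give
\[
\|x^i_{NL}-x^j_{NL}\|\leq\frac r\alpha+4\varepsilon R+\frac{4Rn^2}{N\varepsilon\alpha}.
\]
The right hand side therefore bounds $\sep(f^{NL}(B_R))$. We let $N\to\infty$, then $\varepsilon\to0$, and take the infimum over $r$ and $L$. This gives $\beta_f(R)\leq\beta_f(\alpha R)/\alpha$.

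Next, let $\eta=\sup_{x\in B_{\alpha R}}\|f^{L+c}(x)-f^L(x)\|$, and let $(x_k)$ be an orbit in $B_R$. By~\eqref{e-star},
\[
f^L(\alpha x_k)-\alpha x_{k+L+c}\leq\eta,\qquad
f^{L+c}(\alpha x_{k+c})-\alpha x_{k+L+c}\leq\eta .
\]
We apply the lemma to the pair $(x_k),(x_{k+c})$ with windows of length $L$, and to the pair $(x_{k+c}),(x_k)$ with windows of length $L+c$. In each case, $m_k$ decreases by at most $4R/N$ on one of the first $N$ consecutive windows. The maximum of the difference of two orbits is nonincreasing, so for $j\geq N(L+c)$,
\[
\|x_{j+c}-x_j\|\leq\frac\eta\alpha+4\varepsilon R+\frac{4R}{N\varepsilon\alpha}.
\]
The same limits give $\rho_f(R)\leq\rho_f(\alpha R)/\alpha$.
\end{proof}

\begin{cor}\label{c-tangent}
Suppose that $f(x)=h(x)+o(\|x\|)$ as $x\to0$, with $h$ positively homogeneous. Then $\beta_f(R)\leq R\,\beta_h(1)$ and $\rho_f(R)\leq R\,\rho_h(1)$ for all $R>0$.
\end{cor}
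\begin{proof}
The maps $x\mapsto\delta^{-1}f(\delta x)$ are nonexpansive self-maps of $B_1$, and converge uniformly to $h$ as $\delta\to0$. So their $k$-th iterates converge uniformly to $h^k$. Hence $\limsup_{\delta\to0}\beta_f(\delta)/\delta\leq\sep(h^k(B_1))$ for every $k$, and similarly for $\rho_f$. We conclude by Theorem~\ref{t-scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lin}]
The operator $P$ is positive and $P1=1$. The Katznelson--Tzafriri theorem~\cite{KT} states that a linear contraction $V$ whose spectrum meets the unit circle only at $1$ satisfies $\|V^{k+1}-V^k\|\to0$. With $V=P^c$, it gives $\rho_P(1)=0$. Assertion~1 follows from Corollary~\ref{c-tangent}.

Now let $P$ be quasi-compact, so that $\|P^L-J\|=\kappa<1$ for some $L$ and some compact operator $J$. The peripheral spectrum of $P$ is then finite. Since $P$ is a positive contraction, it is also stable under taking powers~\cite[Ch.~V, \S4]{Sch}. So it consists of roots of unity, and $c$ exists.

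The operator $P^{jL}-(P^L-J)^j$ is compact, so $\sep(P^{jL}(B_1))\leq2\kappa^j$ and $\beta_P(1)=0$. By Corollary~\ref{c-tangent}, all orbits of $f$ are relatively compact, and $f$ is regular. By assertion~1, any limit point of $f^{kc}(x)$ is a fixed point of $f^c$. Nonexpansiveness then forces the whole sequence to converge.

Finally, the only subgradient of $f(\cdot)(z)$ at $0$ is $P^*\delta_z$. For $z\in A$, this measure is therefore a critical transition, and by Lemma~\ref{l-det} it is supported by the class of $z$. Each class is compact, so it carries a $P$-invariant probability measure. These measures have disjoint supports. The number of classes is thus at most $\dim\ker(I-P^*)$, which equals $\dim\ker(I-P)$ by quasi-compactness.
\end{proof}

\begin{example}\label{ex-nonconvex}
In $\R^4$, let $w=(10,-10,1,-1)$, $w'=(10,-10,-1,1)$ and $D=B_1\cup\{w,w'\}$. Let $\sigma:D\to D$ fix $B_1$ pointwise and exchange $w$ and $w'$. Then $\max(\sigma(a)-\sigma(b))=\max(a-b)$ on $D$. So
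\[
f(x)=\inf_{a\in D}\big(\sigma(a)+\max(x-a)\big)
\]
is a monotone homogeneous extension of $\sigma$. Its derivative at $0$ is the identity, yet it has an orbit of length $2$. Convexity is therefore needed in Theorem~\ref{t-lin}.
\end{example}

\section{Stochastic Control Interpretation}\label{s-control}
\subsection{Markov Decision Processes}
Consider a dynamic programming operator
\[
f(x)(y)=\sup_a\big(r^a_y+p^a_y(x)\big),
\]
with rewards $r^a_y$, transition probabilities $p^a_y$, and eigenvalue $\lambda$. It is enough to check~\eqref{e-freq} for $t=1$. Taking the supremum over $\zeta$, we see that it reads
\begin{equation}\label{e-loss}
|p^a_y(\phi)-e^{i\omega}\phi(y)|\leq\lambda+s(y)-r^a_y-p^a_y(s)\qquad\text{for all }y,a .
\end{equation}
A critical character is thus a common eigenvalue of all the transitions, up to an error bounded by the loss of each action relative to $s$. This is a convex condition on the data, and by Theorem~\ref{t-conv} it is the only obstruction to the convergence of relatively compact orbits.

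An \new{optimal stationary process} is a stationary state-action process $(Z_k,a_k)$ of the model whose reward is integrable, with mean $\lambda$. The following extends the aperiodicity condition of Schweitzer and Federgruen~\cite{SF77}.

\begin{prop}
Let $X$ be compact metric. Assume that $f$ maps $C(X)$ to itself, has an eigenvector, and has equicontinuous orbits. For every optimal stationary process, the law of $Z_0$ is supported by $A$. If each critical class meets the support of this law for some optimal process with $(Z_k)$ weakly mixing, then $f^k(x)-k\lambda$ converges for every $x$.
\end{prop}
\begin{proof}
We may take $\lambda=0$. For $s\in\sE^+$, the outer terms of
\[
s(Z_0)\geq f(s)(Z_0)\geq r^{a_0}_{Z_0}+p^{a_0}_{Z_0}(s)
\]
have the same expectation. So $f(s)=s$ on the support of the law of $Z_0$. Iterating, we get $\pi(s)=s$ there, and the support lies in $A$.

Let $(s,\phi)$ satisfy~\eqref{e-loss} with $e^{i\omega}\neq1$. Along an optimal process, the right hand side has mean zero. So $e^{i\omega}\phi(Z_0)$ is the conditional expectation of $\phi(Z_1)$ given $(Z_0,a_0)$. These two variables have the same $L^2$ norm, hence are almost surely equal. Weak mixing forces $\phi(Z_0)=0$. As $|\phi|$ is constant on each class, $\phi=0$ on $A$, and Theorem~\ref{t-conv} applies.
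\end{proof}

\subsection{Entropy Regularized Problems}
Let $S$ be countable, let the action sets be finite, and consider
\[
f(x)_i=\log\sum_a\exp\big(r^a_i+p^a_i(x)\big).
\]
Let $v$ be any solution of $f(v)=\lambda+v$, possibly unbounded, that is integrable for each $p_i^a$. The normalized map on $\ell^\infty(S)$ is $f(x)_i=\log\sum_a\sigma^a_i\exp(p^a_i(x))$, where $\sigma$ is the randomized policy associated with $v$. Let $P_i=\sum_a\sigma^a_ip^a_i$. The inequalities of Jensen and Hoeffding give
\[
Px\leq f(x)\leq\log Pe^x\leq Px+\|x\|^2/2 .
\]
So $f'(0)=P$, and Theorem~\ref{t-lin} applies. A Doeblin condition for this one policy makes value iteration asymptotically periodic from every bounded perturbation of $v$.

The eigenspace can be identified without any condition on $P$. Let $(Z_k)$ be the Markov chain with matrix $P$. Let $\mathscr{I}$ be the space of bounded measurable shift invariant functions of the path, modulo almost sure equality from every initial state. This is the $L^\infty$ space of the Poisson boundary of $P$.

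\begin{prop}
The map $u\mapsto\lim_ku(Z_k)$ is a monotone homogeneous isomorphism from $\sE$ onto $\mathscr{I}$.
\end{prop}
\begin{proof}
If $u\in\sE$, then $u(Z_k)$ is a bounded supermartingale, so the limit exists.

Given $\xi\in\mathscr{I}$, put $\ell_i=\EE_i\xi$ and $s_i=\log\EE_ie^\xi$. Then $\ell\in\sE^-$, $s\in\sE^+$, and $\ell\leq\pi(s)\leq s$. Both $\ell(Z_k)$ and $s(Z_k)$ tend to $\xi$, so the map is onto.

Suppose that $\lim u(Z_k)\leq\lim u'(Z_k)$, and put $w=u'+(u-u')/\varepsilon$ with $0<\varepsilon<1$. By convexity,
\[
u=f^k(u)\leq(1-\varepsilon)u'+\varepsilon\log P^ke^w .
\]
Since $\lim w(Z_k)\leq\|u'\|$, bounded convergence gives $u\leq(1-\varepsilon)u'+\varepsilon\|u'\|$. Letting $\varepsilon\to0$, we get $u\leq u'$.
\end{proof}

\subsection{Degenerate Diffusions}
On the $d$-dimensional torus, consider
\[
\partial_tu=\sup_a\Big(\tfrac12\operatorname{tr}\big(\sigma^a(\sigma^a)^{\mathsf T}D^2u\big)+b^a\cdot Du+r^a\Big).
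\]
We take a compact action set, and continuous coefficients that are Lipschitz in space uniformly in $a$. The viscosity solutions are the value functions of a control problem~\cite{FlS}, so they define a convex semigroup with continuous orbits.

Assume that the ergodic equation has a continuous solution. Assume also that each solution with smooth initial data has a modulus of continuity in space that is independent of time. By density and nonexpansiveness, the normalized semigroup is then regular. No ellipticity and no strict convexity are needed for the following consequences.
\begin{itemize}
\item The solutions of the ergodic equation are exactly the functions~\eqref{e-rep} with $\phi$ satisfying~\eqref{e-compat}.
\item For every solution, $u(t)-t\lambda$ approaches an almost periodic orbit. On $A$, this orbit is a traveling wave $v+\hat u\circ\theta^t\circ q$.
\item Either $u(t)-t\lambda$ converges for all initial data, or it is periodic and non-constant for some initial data.
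\item If the ergodic solution is unique up to a constant, a solution that is uniformly Lipschitz in space has at most $d$ rationally independent limiting frequencies.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ADG} M. Akian, B. David, and S. Gaubert. Un th\'eor\`eme de repr\'esentation des solutions de viscosit\'e d'une \'equation d'Hamilton--Jacobi--Bellman ergodique d\'eg\'en\'er\'ee sur le tore. {\em C. R. Math. Acad. Sci. Paris}, 346:1149--1154, 2008.
\bibitem{AG} M. Akian and S. Gaubert. Spectral theorem for convex monotone homogeneous maps, and ergodic control. {\em Nonlinear Anal.}, 52:637--679, 2003. arXiv:math/0110108.
\bibitem{AGN} M. Akian, S. Gaubert, and R. Nussbaum. Uniqueness of the fixed point of nonexpansive semidifferentiable maps. {\em Trans. Amer. Math. Soc.}, 368:1271--1320, 2016.
\bibitem{AGW} M. Akian, S. Gaubert, and C. Walsh. The max-plus Martin boundary. {\em Doc. Math.}, 14:195--240, 2009.
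\bibitem{BS} G. Barles and P. E. Souganidis. On the large time behavior of solutions of Hamilton--Jacobi equations. {\em SIAM J. Math. Anal.}, 31:925--939, 2000.
\bibitem{Bl} D. Blackwell. Finite non-homogeneous chains. {\em Ann. of Math.}, 46:594--599, 1945.
\bibitem{BG} M. Bowles and N. Ghoussoub. Mather measures and ergodic properties of Kantorovich operators associated to general mass transfers. arXiv:1905.05793. See also arXiv:2401.00322.
\bibitem{CGMT} F. Cagnetti, D. Gomes, H. Mitake, and H. V. Tran. A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:183--200, 2015.
\bibitem{CC} C. Constantinescu and A. Cornea. {\em Ideale R\"ander Riemannscher Fl\"achen}. Springer, 1963.
\bibitem{Con} G. Contreras. Action potential and weak KAM solutions. {\em Calc. Var. Partial Differential Equations}, 13:427--458, 2001.
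\bibitem{DaS} C. M. Dafermos and M. Slemrod. Asymptotic behavior of nonlinear contraction semigroups. {\em J. Funct. Anal.}, 13:97--106, 1973.
\bibitem{DS} A. Davini and A. Siconolfi. A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations. {\em SIAM J. Math. Anal.}, 38:478--502, 2006.
\bibitem{Fa} A. Fathi. Sur la convergence du semi-groupe de Lax--Oleinik. {\em C. R. Acad. Sci. Paris S\'er. I}, 327:267--270, 1998.
\bibitem{FS} A. Fathi and A. Siconolfi. PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians. {\em Calc. Var. Partial Differential Equations}, 22:185--228, 2005.
\bibitem{FlS} W. H. Fleming and H. M. Soner. {\em Controlled Markov Processes and Viscosity Solutions}. Springer, second edition, 2006.
\bibitem{Gh} N. Ghoussoub. A general Aubry--Mather theory. arXiv:2608.06344.
\bibitem{JS} B. Jamison and R. Sine. Irreducible almost periodic Markov operators. {\em J. Math. Mech.}, 18:1043--1057, 1969.
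\bibitem{KT} Y. Katznelson and L. Tzafriri. On power bounded operators. {\em J. Funct. Anal.}, 68:313--328, 1986.
\bibitem{MT} H. Mitake and H. V. Tran. On uniqueness sets of additive eigenvalue problems and applications. {\em Proc. Amer. Math. Soc.}, 146:4813--4822, 2018.
\bibitem{Ros} M. Rosenblatt. Equicontinuous Markov operators. {\em Theory Probab. Appl.}, 9:180--197, 1964.
\bibitem{Sch} H. H. Schaefer. {\em Banach Lattices and Positive Operators}. Springer, 1974.
\bibitem{SF77} P. J. Schweitzer and A. Federgruen. The asymptotic behavior of undiscounted value iteration in Markov decision problems. {\em Math. Oper. Res.}, 2:360--381, 1977.
\bibitem{SF78} P. J. Schweitzer and A. Federgruen. The functional equations of undiscounted Markov renewal programming. {\em Math. Oper. Res.}, 3:308--321, 1978.
\end{thebibliography}
\end{document}
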